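\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Fc}{\mathcal{F}_{\mathrm{core}}}
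\newcommand{\Cc}{\mathcal{C}_{\mathrm{core}}}
\newcommand{\Fl}{\mathcal{F}_{\mathrm{len}}}
\newcommand{\Cl}{\mathcal{C}_{\mathrm{len}}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tT}{\widetilde{\mathbb{T}}}
\newcommand{\Sgh}{\mathbb{S}}
\newcommand{\Mf}{M_{\mathrm{fin}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\FQuad}{FQuad}

\title[The full stability space of RGB algebras]{Stability conditions and quadratic differentials: the full stability space of relative graded Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every stability condition on the Fukaya category of a graded marked surface comes from a quadratic differential, which answers a question of Haiden--Katzarkov--Kontsevich. For surfaces which carry a quadratic differential, we prove the same for the deformed categories of Christ--Haiden--Qiu, in the optimal range $n\geq 2$ of the Calabi--Yau parameter. These include the perfect derived categories of relative graded Brauer graph algebras, for which only a union of components of the stability space was known. As an application, the stability space of the $3$-Calabi--Yau category of an unpunctured marked surface is connected.
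\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{RGB algebras and quadratic differentials}

Let $(S,M,\nu)$ be a graded marked surface: a compact connected oriented surface $S$, a non-empty finite subset $M$ meeting each boundary component, and a line field $\nu$ on $S\setminus M$. Haiden--Katzarkov--Kontsevich \cite{HKK} attach to it a Fukaya category $\cF(S)$ and a moduli space $\cM(S,M,\nu)$ of marked quadratic differentials. An interior marked point of index $d$ is a point where the differential has order $d-2$, and the boundary components are exponential singularities.

Extending a construction of Haiden \cite{Hai}, Christ--Haiden--Qiu \cite{CHQ} deform $\cF(S)$ over $\kk[[t]]$, where $|t|=2-n$. The deformation depends on a set $M'$ of interior marked points which is \emph{compatible} with $n$, meaning that $n$ is a positive multiple of the index of each of them. Its torsion objects form a triangulated category $\cC(S,n)$, often (relative) $n$-Calabi--Yau, which receives a functor $G\colon\cF(S)\to\cC(S,n)$. By \cite[Thm.~1.1]{CHQ}, for $n\geq 3$ the space $\cM(S,M,\nu)$ is a union of connected components of the stability space of a subcategory $\Cl(S,n)$. Like its predecessors \cite{BS,Hai}, this theorem leaves open whether there are other components. We show that there are none, and we extend the correspondence to $n=2$.

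Write $M=\Mf\sqcup M_\infty$, where $M_\infty$ consists of the interior points of index $\leq 0$, that is, the poles of order $\geq2$. Let $\Fc(S)\subset\cF(S)$ be the triangulated subcategory generated by the arcs with endpoints in $\Mf$, and let $\Cc(S,n)$ be generated by its image under $G$. We exclude the trivial case $\Fc(S)=0$. If there are no double poles, then $\Cc(S,n)=\Cl(S,n)$. If $\Sgh$ is an S-graph on the surface and $M'$ is maximal, then $\Cc(S,n)$ is the perfect derived category of the \emph{relative graded Brauer graph (RGB) algebra} $A(\Sgh,n)$, see \cite[Thm.~1.2]{CHQ}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Suppose that $\cM(S,M,\nu)\neq\emptyset$. For every $n\geq 2$ and every compatible $M'$, the canonical map
\[
\cM(S,M,\nu)\longrightarrow\Stab(\Cc(S,n))
\]
is a biholomorphism onto the whole space of stability conditions. In particular, $\Stab(\per A(\Sgh,n))\cong\cM(S,M,\nu)$ for every RGB algebra with $n\geq 2$, over any field.
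\end{theorem}

The theorem fails for each $n\leq 1$ (Example~\ref{ex:sharp}). In the presence of double poles it also fails with $\Cl$ in place of $\Cc$ (Remark~\ref{rem:len}). It applies to closed surfaces without higher order poles, and thus to the $3$-Calabi--Yau categories of \cite{Hai}. The proof has two independent parts, which we describe next.

\subsection{Stability conditions on Fukaya categories of surfaces}

The main theorem of \cite{HKK} realizes $\cM(S,M,\nu)$ as a union of components of the stability space of the Fukaya category, and the introduction of that paper asks whether this is the entire space. Takeda \cite{Tak} gave a positive answer, in characteristic zero, for fully stopped surfaces. These are the surfaces without interior marked points, so that the differentials have neither zeros nor poles. We answer the question in general.

\begin{theorem}[Theorem~\ref{thm:fukaya}]\label{intro:fukaya}
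For every graded marked surface, the canonical map $\cM(S,M,\nu)\to\Stab(\Fc(S))$ is a biholomorphism.
\end{theorem}

Takeda's proof cuts the surface into elementary pieces. We instead build the flat surface directly out of stable objects. Tensoring with unipotent local systems shows that a stability condition lifts to the universal cover, where all computations take place in derived categories of type $A$. There the masses of arcs form a metric, and inequalities for this metric force any maximal disjoint family of stable arcs to triangulate the convex core of a flat surface. The use of masses as lengths of curves is in the spirit of \cite{Ike,BDL}.

\subsection{Transfer of stability conditions}

For $n\geq3$, Haiden \cite{Hai} pushes stability conditions forward along $G$. We extend his construction to $n=2$ (Proposition~\ref{prop:push}) and construct an inverse (Proposition~\ref{prop:pull}). The main point is that each stable object of $\Cc(S,n)$, for an arbitrary stability condition, is the image of an object of $\Fc(S)$.

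Pulling back stability conditions along a functor goes back to \cite{Pol,MMS}. The idea that a stable object is annihilated by a deformation parameter is also familiar, see \cite{Kaw} for infinitesimal deformations of curves. In our setting, the vanishing of $t$ on an object only makes it a direct summand of an object in the image of $G$, and for odd $n$ the parameter is central only up to an involution. We deal with both problems in Subsection~\ref{subsec:pull}.

\subsection{Simple-minded collections and connectedness}

Theorem~\ref{intro:main} implies that every finite length heart of $\Cc(S,n)$ comes from an S-graph (Corollary~\ref{cor:hearts}). It also reduces questions about the topology of the whole stability space to flat geometry. Combining it with results of King--Qiu \cite{KQ} and Qiu \cite{Qiu}, we obtain the following.

\begin{corollary}[Corollaries~\ref{cor:sphere} and~\ref{cor:BS}]\label{intro:cor}
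\leavevmode
\begin{enumerate}
\item If $S$ is a sphere, then $\Stab(\Cc(S,n))$ is contractible for all $n\geq2$.
\item The stability space of the $3$-Calabi--Yau category of a triangulated marked surface without punctures is connected and simply connected.
\end{enumerate}
\end{corollary}

In (2), the principal component was described by Bridgeland--Smith \cite{BS} and shown to be simply connected in \cite{KQ}. Connectedness is recorded as unknown in \cite[Sec.~4]{KSW}. It was known for quivers of Dynkin type \cite{AMY}, and for the $2$-Calabi--Yau categories of $A_r$-singularities \cite{IUU}. Part (1) does not extend to genus one, by \cite{CHQY}.

\subsection{Open problems}

If $\cM(S,M,\nu)$ is empty, then Theorem~\ref{intro:fukaya} says that $\Fc(S)$ has no stability conditions. We do not prove the same for $\Cc(S,n)$, because our transfer argument uses one stability condition on $\Fc(S)$ as a reference. This case does not occur for RGB algebras. The Bridgeland--Smith categories of surfaces \emph{with} punctures involve a further deformation and are not treated here.

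\subsection{Notation}
\begin{itemize}
\item The ground field $\kk$ is arbitrary. We abbreviate $\cM=\cM(S,M,\nu)$ and $\Fc=\Fc(S)$.
\item The period lattice $\Gamma$ is the first homology of $S\setminus M_\infty$ relative to $\Mf$, twisted by the orientations of $\nu$. The period map $\cM\to\Hom(\Gamma,\mathbb C)$ is a local biholomorphism \cite[Sec.~2]{HKK}.
\item $\Stab(-)$ is the complex manifold of stability conditions with the support property with respect to $\Gamma$.
\end{itemize}

\section{Stability conditions on Fukaya categories of surfaces}\label{sec:fukaya}

This section proves Theorem~\ref{intro:fukaya}. After some preliminaries in Subsections~\ref{subsec:mass} and~\ref{subsec:curves}, we lift a given stability condition to the universal cover in Subsection~\ref{subsec:lift}. We study its stable arcs in Subsection~\ref{subsec:geodesics} and assemble them into a flat surface in Subsection~\ref{subsec:flat}. In Subsection~\ref{subsec:compare} we show that this flat surface induces the stability condition we started with.

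\subsection{Masses and phases}\label{subsec:mass}

By a \emph{stability condition} we mean a pair $\sigma=(Z,\cP)$ as in \cite{Bri}, with $Z$ defined on the Grothendieck group, such that each abelian category $\cP(\phi)$ has finite length. We do not assume the support property, or that $Z$ factors through $\Gamma$; both will come out of the proofs.

Each object $E$ has a finite filtration by stable objects of weakly decreasing phase, its \emph{stable factors}. The \emph{mass} $m(E)$ is the sum of $|Z|$ over these factors, and $\phi^+(E)$, $\phi^-(E)$ are their largest and smallest phase. A non-zero morphism between non-isomorphic stable objects strictly increases the phase.

Part (1) of the next lemma is due to Ikeda \cite{Ike}. We include a proof because we also need the strict version.

\begin{lemma}\label{lem:mass}
\leavevmode
\begin{enumerate}
\item For every morphism $f\colon X\to Y$ we have $m(\Cone f)\leq m(X)+m(Y)$.
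\item The inequality is strict if $f\neq0$ and $X,Y$ are semistable with $\phi(Y)<\phi(X)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\in\mathbb R$ put $h_\theta(E)=\sum_j m(E_j)\,|\sin\pi(\phi(E_j)-\theta)|$, where the $E_j$ are the stable factors of $E$. Then $h_\theta$ is $1$-periodic in $\theta$, and $m=\frac\pi2\int_0^1h_\theta\,d\theta$. On the heart $\cP(\theta,\theta+1]$, the function $h_\theta$ equals $\operatorname{Im}(e^{-i\pi\theta}Z)$, so it is additive and non-negative. For general $E$ it is the sum of its values on the cohomology objects of $E$. The long exact cohomology sequence now gives (1).

In (2), let $\phi(Y)-1<\theta<\phi(X)$. Then $X$ and $Y$ lie in the heart, and
\[
h_\theta(\Cone f)=h_\theta(X)+h_\theta(Y)-2h_\theta(\operatorname{im}f).
\]
The non-zero subobject $\operatorname{im}f\subset Y$ has all its phases in $(\theta,\phi(Y)]$, so $h_\theta(\operatorname{im}f)>0$.
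\end{proof}

The following is a variant of \cite[Lem.~6.4]{Bri}, with the same proof.

\begin{lemma}\label{lem:compare}
Let $(Z,\cP)$ and $(Z,\cP')$ be stability conditions with the same central charge. If $\cP'(\phi)\subset\cP(\phi-1,\phi+1)$ for all $\phi$, then $\cP=\cP'$.
\end{lemma}

\begin{proof}
Let $Y\in\cP(\psi)$. Its first and last Harder--Narasimhan (HN) factors for $\cP'$ have non-zero maps to and from $Y$, respectively. The hypothesis therefore gives $Y\in\cP'(\psi-1,\psi+1)$.

Now let $E\in\cP'(\phi)$, and take the triangle $U\to E\to W$ with $U\in\cP(\phi,\phi+1)$ and $W\in\cP(\phi-1,\phi]$. For $\cP'$, the phases of $U$ are $>\phi-1$, and those of $W[-1]$ are $<\phi$. As $U$ is an extension of $E$ by $W[-1]$, we get $U\in\cP'(\phi-1,\phi]$. Thus $\operatorname{Im}(e^{-i\pi\phi}Z(U))\leq0$, which forces $U=0$. Hence $E\in\cP(\phi-1,\phi]$, and the value of $Z(E)$ shows that $E\in\cP(\phi)$. An inclusion of slicings is an equality.
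\end{proof}

\subsection{Curves and chords}\label{subsec:curves}

We use the model of $\cF(S)$ from \cite[Sec.~3]{HKK}, see also \cite[Sec.~3.1]{CHQ}. Let $\widehat S$ be the real blow-up of $S$ in $M$. Its fundamental group $\Pi$ is free, and the preimage of $M$ is called the marked boundary. An arc system $\mathbb X$ determines an $A_\infty$-category $\cF_{\mathbb X}$. Its morphisms are spanned by identities and by boundary paths, which run counterclockwise around the marked points. Its structure maps come from concatenation and from immersed polygons, and the degrees of the boundary paths at the corners of an $N$-gon add up to $N-2$. Then $\cF(S)$ is the homotopy category of one-sided twisted complexes over $\cF_{\mathbb X}$. We use the following results.

\begin{itemize}
\item[(F1)] \cite[Thm.~4.3]{HKK} Isomorphism classes of indecomposable objects of $\cF(S)$ correspond bijectively to isotopy classes of admissible graded curves with an indecomposable local system. Such a curve is an immersed arc ending on the marked boundary, or a closed curve which is non-trivial and primitive in $\Pi$.
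\item[(F2)] \cite[Sec.~5, 6]{HKK}, \cite[Sec.~3.2]{CHQ} The sums of curves without endpoints in $M_\infty$ form a triangulated subcategory $\Fl\supset\Fc$. If $\cM\neq\emptyset$, then $\Fl$ is the orthogonal direct sum of $\Fc$ and the category of objects supported on small loops around the double poles.
\item[(F3)] \cite[Sec.~5]{HKK} Each $\varphi\in\cM$ defines $\sigma_\varphi\in\Stab(\Fl)$, depending continuously on $\varphi$, whose central charge is given by the periods. Its stable objects of phase $\phi$ are the graded saddle connections of phase $\phi$, and the graded closed geodesics of phase $\phi$ with an irreducible local system.
\end{itemize}

By (F2), $\sigma_\varphi$ restricts to $\Fc$, and from now on $\sigma_\varphi$ denotes this restriction.

Let $q\colon\widetilde S\to\widehat S$ be the universal cover. The preimage of $\mathbb X$ defines an $A_\infty$-category in the same way, and $\cF_{\mathbb X}$ is its quotient by the free action of $\Pi$. On twisted complexes we obtain an exact functor $q_*$ with $q_*g=q_*$ for $g\in\Pi$, and
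\begin{equation}\label{eq:cover}
\Hom(q_*X,q_*Y)=\bigoplus_{g\in\Pi}\Hom(gX,Y).
\end{equation}

Let $V$ be the cyclically ordered set of components of the marked boundary of $\widetilde S$ which lie over $\Mf$. For distinct $u,v\in V$ there is a unique isotopy class of arcs joining them, the \emph{chord} $uv$. Two chords \emph{cross} if their four endpoints are distinct and interlaced. Let $\tF$ be the category of finite direct sums of graded chords. The functor $q_*$ maps $\tF$ to $\Fc$, and every arc with endpoints in $\Mf$ is in its image.

Any finite set of twisted complexes on $\widetilde S$ lives on a disk made of finitely many lifted polygons. The Fukaya category of this disk is a full subcategory equivalent to $D^b(\kk A_r)$ for some $r$. The standard description of this category by chords, see \cite[Sec.~6]{HKK}, shows that $\tF$ is triangulated and has the following properties.

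\begin{itemize}
\item[(D1)] The assignment $uv\mapsto u+v$ defines a homomorphism $K_0(\tF)\to\mathbb F_2[V]$.
\item[(D2)] For distinct $u,v,w$, the boundary path at $v$ gives a non-zero morphism between suitably graded versions of $uv$ and $vw$, in one of the two directions. Its cone is $uw$.
\item[(D3)] Crossing chords $X=ab$ and $Y=cd$ can be graded so that there are non-zero morphisms $X\to Y$ and $Y\to X[1]$. Their cones are $ac\oplus bd$ and $ad\oplus bc$, in some order and with some gradings.
\end{itemize}

\subsection{Lifting to the universal cover}\label{subsec:lift}

Fix a stability condition $\sigma=(Z,\cP)$ on $\Fc$.

A finite rank local system $\cL$ on $\widehat S$ defines an exact endofunctor $-\otimes\cL$ of $\cF(S)$. It tensors an arc of $\mathbb X$ with the space of flat sections of $\cL$ along it, and a boundary path with the parallel transport. This is a strict $A_\infty$-functor, since the holonomy around an immersed polygon is trivial. It sends a curve $c$ with local system $L$ to $c$ with local system $L\otimes\cL|_c$. Since $q^*\cL$ is trivial, there is an isomorphism, natural in $X\in\tF$,
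\begin{equation}\label{eq:trivial}
(q_*X)\otimes\cL\cong(q_*X)^{\oplus\operatorname{rk}\cL}.
\end{equation}

Suppose that $\cL$ is \emph{unipotent}, that is, an iterated extension of trivial local systems. Then $Y\otimes\cL$ is an iterated extension of copies of $Y$. Hence $-\otimes\cL$ preserves $\Fc$, restricts to an exact endofunctor of each $\cP(\phi)$, and preserves HN filtrations.

\begin{lemma}\label{lem:unipotent}
Let $Y\in\cP(\phi)$ satisfy $Y\otimes\cL\cong Y^{\oplus\operatorname{rk}\cL}$ for all unipotent $\cL$. Then $Y\cong q_*\widetilde Y$ for some $\widetilde Y\in\tF$.
\end{lemma}

\begin{proof}
The Krull--Schmidt theorem holds in $\cP(\phi)$. By (F1) and (F2), it suffices to show that no indecomposable summand of $Y$ is a closed curve $c$ with a local system $L$. Suppose that there is one. Then $c$ with $L\otimes\cL|_c$ is a summand of a power of $Y$. By (F1), the indecomposable summands of $L\otimes\cL|_c$ belong to a finite list which does not depend on $\cL$. So one fixed non-zero polynomial annihilates the monodromy of $L\otimes\cL|_c$ for all unipotent $\cL$. Extend scalars to $\overline\kk$ and restrict to an eigenline of the monodromy of $L$. We find an integer $j$ such that $(c-1)^j$ acts by zero on every unipotent representation of $\Pi$.

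Sending free generators of $\Pi$ to $1+x_1,\dots,1+x_r$ gives the Magnus embedding of $\Pi$ into the ring $R=\kk\langle\!\langle x_1,\dots,x_r\rangle\!\rangle$; it is injective over any field. As $R$ is a domain, $(c-1)^j\neq0$ in $R$. Thus $(c-1)^j$ acts non-trivially on the unipotent representation $R/(x_1,\dots,x_r)^N$ for large $N$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:lift}
The central charge $Z\circ q_*$ and the subcategories $\tP(\phi)=\{X\mid q_*X\in\cP(\phi)\}$ define a $\Pi$-invariant stability condition $\widetilde\sigma$ on $\tF$.
\end{proposition}

\begin{proof}
By \eqref{eq:cover}, $q_*$ is faithful. This gives the vanishing of morphisms which decrease the phase, and it gives finite length once HN filtrations are known to exist. We construct these by induction on the number of stable factors of $q_*X$.

Let $X\neq0$, and let $H\in\cP(\phi)$ be the first HN factor of $q_*X$. By \eqref{eq:trivial} and the uniqueness of HN filtrations, $H$ satisfies the hypothesis of Lemma~\ref{lem:unipotent}. By \eqref{eq:cover}, some translate of a lift of $H$ has a non-zero map to $X$. So we may choose $E\in\tP(\phi)$ and $0\neq f\colon E\to X$ such that the length of $q_*E$ is as small as possible.

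The morphism $q_*f$ factors through a unique $g\colon q_*E\to H$. Let $Q\neq0$ be the image of $g$ in $\cP(\phi)$. The naturality of \eqref{eq:trivial} shows that the arrows $g\otimes\cL$ and $g^{\oplus\operatorname{rk}\cL}$ are isomorphic for unipotent $\cL$. Hence $Q$ also satisfies the hypothesis of Lemma~\ref{lem:unipotent}, and some lift of $Q$ has a non-zero map to $X$. By minimality, $g$ is a monomorphism. Therefore the stable factors of $q_*\Cone(f)$ are those of $q_*X$ with those of $q_*E$ removed, and the induction hypothesis applies to $\Cone(f)$.
\end{proof}

\subsection{Stable chords}\label{subsec:geodesics}

In this subsection and the next, stability refers to $\widetilde\sigma$. Stable objects of $\tF$ are indecomposable, hence graded chords. The stability and the mass of a chord do not depend on its grading. We write $|uv|$ for the mass of $uv$, and put $|uu|=0$.

\begin{definition}
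Let $X,Y$ be stable graded chords with exactly one common endpoint, and let $a$ be the boundary path between them, going from $X$ to $Y$, say. Their \emph{angle} is
\begin{equation}\label{eq:angle}
\pi\bigl(\phi(Y)+|a|-\phi(X)\bigr).
\end{equation}
It does not depend on the gradings, and it is positive by (D2). A \emph{geodesic} from $u$ to $v$ is a path of stable chords from $u$ to $v$, without repeated vertices, of total mass $|uv|$.
\end{definition}

\begin{lemma}\label{lem:metric}
\leavevmode
\begin{enumerate}
\item We have $|uw|\leq|uv|+|vw|$. The inequality is strict if $uv$ and $vw$ are distinct stable chords which form an angle $<\pi$.
\item If $ab$ and $cd$ cross, then $|ac|+|bd|\leq|ab|+|cd|$. If both are stable, then the inequality is strict, and their phases do not differ by an integer.
\item Any two distinct points of $V$ are joined by a geodesic.
\end{enumerate}
\end{lemma}

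\begin{proof}
Part (1) follows from (D2) and Lemma~\ref{lem:mass}. In (2), if the chords are stable, the morphisms in (D3) give $\phi(X)<\phi(Y)<\phi(X)+1$. So (2) follows from (D3) and Lemma~\ref{lem:mass}.

For (3), regard the stable factors of $uv$ as the edges of a multigraph on $V$, of total mass $|uv|$. By (D1), $u$ and $v$ are its only vertices of odd valency. It therefore contains a simple path from $u$ to $v$. This path has mass at most $|uv|$, and at least $|uv|$ by (1).
\end{proof}

By (1), a subpath of a geodesic is a geodesic, and consecutive chords of a geodesic form an angle $\geq\pi$.

\begin{lemma}\label{lem:convex}
If a stable chord $ab$ does not cross $uv$, then it does not cross any chord of a geodesic from $u$ to $v$.
\end{lemma}

\begin{proof}
Let $K\subset V$ be a closed interval with endpoints $a,b$ which contains $u$ and $v$. Suppose that a chord of the geodesic crosses $ab$. This chord is the first or last one of a subpath $c,d,\dots,d',c'$ with $c,c'\in K$ and $d,\dots,d'\notin K$, where possibly $d=d'$. Exchanging the names of $a$ and $b$ if necessary, we have $a\leq c<c'\leq b$ in $K$, and $c\neq a$ or $c'\neq b$. Lemma~\ref{lem:metric} gives
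\begin{align*}
|cc'|+|ab|&\leq|cb|+|ac'|,\\
|cb|+|ad|&\leq|ab|+|cd|,\\
|ac'|+|bd'|&\leq|ab|+|c'd'|,\\
|ab|&\leq|ad|+|dd'|+|d'b|.
\end{align*}
Indeed, in each of the first three lines, either the two chords on the right cross, or the two sides are identical. The second line is strict if $c\neq a$, and the third is strict if $c'\neq b$. Adding the four lines gives $|cc'|<|cd|+|dd'|+|d'c'|$. This is impossible for a subpath of a geodesic.
\end{proof}

\subsection{Construction of the flat surface}\label{subsec:flat}

A $\Pi$-invariant family of pairwise non-crossing chords is the preimage of a system of pairwise non-isotopic, essential, simple arcs in $S$ with disjoint interiors. The size of such a system is bounded in terms of $(S,M)$. So we can choose a maximal $\Pi$-invariant family $\tT$ of pairwise non-crossing \emph{stable} chords. Let $\TT$ be the corresponding system of arcs, drawn so that their interiors avoid $\partial S$.

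The translates of a stable chord have the same phase, so they do not cross each other, by Lemma~\ref{lem:metric}(2). Maximality and Lemma~\ref{lem:convex} therefore give:
\begin{itemize}
\item[(T1)] Every stable chord belongs to $\tT$ or crosses a chord of $\tT$.
\item[(T2)] If $uv$ crosses no chord of $\tT$, then every geodesic from $u$ to $v$ is a path in $\tT$.
\end{itemize}
In particular $\TT\neq\emptyset$, because $\Fc\neq0$.

Cut $S\setminus M_\infty$ along $\TT$, and call the pieces \emph{faces}. The boundary of a face consists of \emph{sides}, which come from $\TT$, and of \emph{boundary segments}, which are components of $\partial S\setminus M$. A corner between two consecutive sides has an angle, defined by \eqref{eq:angle} in the universal cover.

\begin{proposition}\label{prop:faces}
Every point of $\Mf$ is an endpoint of an arc of $\TT$, and every face is of one of the following types:
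\begin{enumerate}
\item[(a)] a triangle, with three sides and no boundary segment;
\item[(b)] a disk with one puncture in $M_\infty$ and no boundary segment, with all angles $\geq\pi$;
\item[(c)] a disk with exactly one boundary segment, with all angles $\geq\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be a face and $\widetilde R\subset\widetilde S$ a lift. Call an element of $V$ a \emph{vertex} of $\widetilde R$ if it meets $\widetilde R$. Each chord separates $\widetilde S$. Hence a vertex lies on at most two sides of $\widetilde R$, and a chord of $\tT$ joining two vertices is a side.

We claim that any two vertices $u,v$ are joined by a geodesic consisting of sides. The chord $uv$ can be drawn in $\widetilde R$, so by (T2) there is a geodesic in $\tT$ from $u$ to $v$. Whenever it leaves the set of vertices, it does so at one endpoint of a side, stays beyond that side, and returns at the other endpoint. We replace each such excursion by the side. By Lemma~\ref{lem:metric}(1) this does not increase the mass, which proves the claim.

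In particular, the sides form a connected graph containing all vertices. This proves the first assertion. Each boundary component of the universal cover of $R$ contains a vertex, so this universal cover has connected boundary. Hence $R$ is a disk or a once-punctured disk. Since the graph of sides is connected, the universal cover has at most one boundary segment. Thus $R$ has at most one boundary segment, and none if it is punctured.

It remains to consider the angles. Suppose that two sides $uv$ and $vw$ form an angle $<\pi$. By Lemma~\ref{lem:metric}(1), the geodesic of sides from $u$ to $w$ is not the path $u,v,w$. So the sides form a cycle, $R$ is a polygon without boundary segments, and the geodesic goes the other way around it. Consequently, all angles at vertices other than $u,v,w$ are $\geq\pi$. This proves that the angles in (b) and (c) are $\geq\pi$.

Finally, let $R$ be a polygon with $N$ sides and no boundary segment. We have $N\geq3$, since a chord is determined by its two distinct endpoints. Summing \eqref{eq:angle} over the corners, the phases cancel, and the angle sum is $(N-2)\pi$. So the angle at some vertex $v$ is $<\pi$. Let $u,w$ be its neighbors. The other $N-3$ angles are $\geq\pi$, so the angles at $u,v,w$ add up to at most $\pi$, and each is $<\pi$. The previous paragraph, applied to the corner at $u$, now shows that $w$ is a neighbor of $u$. Hence $N=3$.
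\end{proof}

\begin{construction}\label{constr:flat}
We define a flat structure on $S$. Give each graded arc $A$ of $\TT$ the length $|Z(A)|$ and the direction $\pi\phi(A)$, and fill in the faces as follows.

By (D2), the sides of a face of type (a) form an exact triangle $X\to Y\to W\to X[1]$ of stable objects. Thus $\phi(X)<\phi(Y)<\phi(W)<\phi(X)+1$ and $Z(Y)=Z(X)+Z(W)$. These vectors bound a non-degenerate Euclidean triangle whose angles, in counterclockwise direction, are given by \eqref{eq:angle}. We glue it in.

In a face of type (b) or (c), we attach a half-infinite rectangle to each side. At a corner of angle $\alpha\geq\pi$, we insert an infinite sector of angle $\alpha-\pi$ between the two rectangles. In type (c), we also attach a sector of infinite angle at each end of the path of sides. The result is homeomorphic to the face with its boundary segment, if any, removed.

By \eqref{eq:angle}, the directions of consecutive sides differ by the angle between them modulo $\pi$. So the horizontal directions glue to a parallel line field $\eta$. We obtain a complete flat surface of finite type in the sense of \cite[Sec.~2]{HKK}, with conical points $\Mf$, in which the arcs of $\TT$ are saddle connections.

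To obtain a marking we need a homotopy between $\nu$ and $\eta$. Each arc $A$ is graded with respect to $\nu$, and the number $\phi(A)$ grades it with respect to $\eta$. This determines a homotopy along $A$. It extends along the boundary path $a$ at a corner exactly when $a$ has the same degree for both gradings. For a corner of angle $\alpha$ from $X$ to $Y$, the degree for $\eta$ is $\alpha/\pi+\phi(X)-\phi(Y)$, which equals $|a|$ by \eqref{eq:angle}. The homotopy then extends over the triangles because $\pi_2(\mathbb{RP}^1)=0$, and over the other faces because they retract onto their sides and corners. This defines $\varphi\in\cM$.
\end{construction}

\subsection{Comparison of the stability conditions}\label{subsec:compare}

\begin{theorem}\label{thm:fukaya}
Every stability condition on $\Fc$ is equal to $\sigma_\varphi$ for a unique $\varphi\in\cM$. The map $\cM\to\Stab(\Fc)$ is a biholomorphism.
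\end{theorem}

\begin{proof}
Given $\sigma=(Z,\cP)$, let $\varphi$ be as in Construction~\ref{constr:flat}. Let $\widetilde\sigma$ and $\widetilde\sigma_\varphi$ be the lifts given by Proposition~\ref{prop:lift}. By (F3), the chords of $\tT$ are semistable for both, with the same phases and masses. By Proposition~\ref{prop:faces}, the graph $\tT$ on $V$ is connected, so by (D2) it generates $\tF$. Hence $\sigma$ and $\sigma_\varphi$ have the same central charge.

We first show that $\widetilde\sigma=\widetilde\sigma_\varphi$. Let $E\neq0$ be $\widetilde\sigma_\varphi$-semistable of phase $\phi$. Let $Y\to E\to E'$ be the first step of its filtration by $\widetilde\sigma$-stable objects, and let $\psi$ be the phase of $Y$. By (T1) and (D3), there is a graded chord $A$ of $\tT$ with $\psi-1<\phi(A)\leq\psi$ and a non-zero morphism $A\to Y$. The $\widetilde\sigma$-phases of $E'[-1]$ are at most $\psi-1$, so $\Hom(A,E'[-1])=0$. Thus the composite $A\to E$ is non-zero. Since $A$ and $E$ are $\widetilde\sigma_\varphi$-semistable, we get $\phi(A)\leq\phi$, and so $\psi<\phi+1$. Dually, the last $\widetilde\sigma$-stable factor of $E$ has phase $>\phi-1$. Lemma~\ref{lem:compare} gives $\widetilde\sigma=\widetilde\sigma_\varphi$. In particular, every saddle connection of phase $\phi$ lies in $\cP(\phi)$.

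Next, let $B\in\Fc$ be a closed geodesic of phase $\phi$ with a local system $L$. By (F2) it is not a loop around a double pole. So its maximal flat cylinder has finite height, and we can choose a conical point on each of the two boundary circles. Join these points by two saddle connections $A,A'$ across the cylinder which differ by one Dehn twist, labeled and graded so that $\phi-1<\phi(A)<\phi(A')<\phi$. The boundary paths at their two ends are morphisms $x,y\colon A\to A'$ of degree $0$, and the closed geodesic is obtained by joining $A$ and $A'$ along these paths. By the construction of objects from curves \cite[Sec.~4.1]{HKK}, $B$ is the cone of a morphism
\[
1\otimes x+T\otimes y\colon\ L_0\otimes A\longrightarrow L_0\otimes A',
\]
where $L_0$ is a fiber of $L$ and $T$ is invertible. Hence $B\in\cP(\phi-1,\phi+1)$. By (F3), we have now checked the hypothesis of Lemma~\ref{lem:compare} on all $\sigma_\varphi$-stable objects. So $\sigma=\sigma_\varphi$.

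For uniqueness, note that $\sigma_\varphi$ determines the graded saddle connections of $\varphi$ with their lengths and phases. A maximal disjoint family of saddle connections triangulates the convex core \cite[Sec.~2.3]{HKK}, and Construction~\ref{constr:flat} recovers $\varphi$ from it. Thus $\cM\to\Stab(\Fc)$ is a continuous bijection. It commutes with the local biholomorphisms from both sides to $\Hom(\Gamma,\mathbb C)$, so it is a biholomorphism.
\end{proof}

\section{Stability conditions on the $A_\infty$-deformations}\label{sec:transfer}

In this section we prove Theorem~\ref{intro:main}. Subsection~\ref{subsec:adj} isolates four formal properties of the functor $G$. Subsections~\ref{subsec:push} and~\ref{subsec:pull} use only these properties to transfer stability conditions in both directions. The theorem and its sharpness are treated in Subsection~\ref{subsec:main}.

\subsection{The base change adjunction}\label{subsec:adj}

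Let $\cA_{\mathbb X}$ be the curved $A_\infty$-category over $\kk[[t]]$ defined in \cite[Sec.~3.1]{CHQ}. Its morphism spaces are those of $\cF_{\mathbb X}$ with $t$ adjoined. They carry an additional $\mathbb Z/2$-grading, the parity, in which $t$ has degree $n\bmod 2$. Setting $t=0$ defines a functor $F\colon\operatorname{Tw}(\cA_{\mathbb X})\to\cF(S)$, and $G$ is its right adjoint.

\begin{lemma}\label{lem:axioms}
The adjunction $F\dashv G$ restricts to $\cF=\Fc$ and $\cC=\Cc(S,n)$. There is an exact autoequivalence $J$ of $\cC$ with $J^2\cong\mathrm{id}$ such that the following hold for all $X\in\cF$ and $E\in\cC$.
\begin{itemize}
\item[(A1)] The image of $G$ generates $\cC$ under shifts and cones.
\item[(A2)] The counit fits into a triangle $X[n-1]\to FGX\to X\to X[n]$.
\item[(A3)] The unit fits into a triangle $JE[n-2]\xrightarrow{\theta_E}E\to GFE\to JE[n-1]$.
\item[(A4)] $JGX\cong GX$.
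\end{itemize}
\end{lemma}

\begin{proof}
Let $I$ be the strict automorphism of $\cA_{\mathbb X}$ which fixes objects and multiplies odd morphisms by $-1$. It acts on twisted complexes, and we put $J=I^n$. By \cite[Sec.~3.1]{CHQ}, $I$ fixes every isomorphism class in $\cF(S)$, and (A2) holds. As $F$ commutes with $I$, so does $G$, which gives (A4). Property (A1) holds by definition. It follows from (A2) and (A4) that $F$ and $J$ restrict as claimed.

For (A3), let $E=(X,\delta)$. Consider $\theta_E=1_Xt$ as a morphism of degree $2-n$ from $JE=(X,J\delta)$ to $E$. By strict unitality and the sign rule for $\kk[[t]]$-multilinearity \cite[Sec.~2.1]{Hai}, its differential is
\[
\mathfrak m_2(\delta,\theta_E)+\mathfrak m_2(\theta_E,J\delta)=(-1)^n\delta t-(-1)^n\delta t=0.
\]
For the same reasons, composition with $\theta_E$ multiplies each bihomogeneous morphism by $\pm t$. For every twisted complex $E'$ we thus get a short exact sequence of morphism complexes
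\[
0\to\hom(E',JE[n-2])\to\hom(E',E)\xrightarrow{F}\hom(FE',FE)\to0.
\]
Since $F\theta_E=0$, there is a projection $F\Cone(\theta_E)\to FE$. The sequence shows that it induces an isomorphism $\Hom(E',\Cone\theta_E)\cong\Hom(FE',FE)$. By the Yoneda lemma, $E\to\Cone(\theta_E)$ is the unit $E\to GFE$.
\end{proof}

In the next two subsections, $n\geq2$, and $F\dashv G$ is any adjunction of triangulated categories $\cF,\cC$ which satisfies (A1)--(A4). From (A2) we obtain an exact sequence
\begin{equation}\label{eq:les}
\Hom(X[n],Y)\to\Hom(X,Y)\xrightarrow{G}\Hom(GX,GY)\to\Hom(X[n-1],Y).
\end{equation}

\subsection{Pushforward}\label{subsec:push}

For $n\geq3$, the following is due to Haiden \cite{Hai}. The new case is $n=2$, where $G\cQ(\phi)$ need not be closed under extensions.

\begin{proposition}\label{prop:push}
Let $\tau=(Z,\cQ)$ be a stability condition on $\cF$ with the support property, and let $\cP(\phi)$ be the extension closure of $G\cQ(\phi)$. Then $G$ is conservative and induces an isomorphism $K_0(\cF)\cong K_0(\cC)$. Moreover, $G_*\tau=(Z,\cP)$ is a stability condition on $\cC$ with the support property, whose stable objects are the images of the $\tau$-stable objects.
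\end{proposition}

\begin{proof}
By \eqref{eq:les}, $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$. By (A1), any $E\in\cC$ has a filtration with successive factors $GX_1,\dots,GX_r$, where the $X_i$ are $\tau$-stable. We rearrange it so that the phases decrease weakly.

Suppose that $\phi(X_i)<\phi(X_{i+1})$. Then $\Hom(X_{i+1}[n-2],X_i)=0$, so by \eqref{eq:les} the connecting morphism $GX_{i+1}\to GX_i[1]$ is of the form $Gf$. If $f=0$, we swap the two factors. Otherwise, let $X_i\to W\to X_{i+1}$ be the extension defined by $f$, and replace the two factors by the images of the stable factors of $W$. Their phases lie in $[\phi(X_i),\phi(X_{i+1}))$. Indeed, a stable object of phase $\phi(X_{i+1})$ with a non-zero map to $W$ would map isomorphically to $X_{i+1}$ and split the extension.

These steps do not increase the total mass of the factors, by Lemma~\ref{lem:mass}, and do not enlarge the interval spanned by the phases. By the support property, only finitely many phases can ever occur. List the numbers of factors of each phase, starting with the highest phase. A replacement lowers this list lexicographically. A swap preserves it and lowers the number of inversions. So the process terminates, and $\cP$ is a slicing.

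Let $\cA=\cQ(0,1]$ and $\cB=\cP(0,1]$. The functor $G$ is t-exact, and it is fully faithful on $\cA$ by \eqref{eq:les}. So it is conservative and preserves HN filtrations. By (A4), $J$ preserves $\cB$. We claim that $G\cA$ is closed under subobjects in $\cB$. An inclusion $E\subset GY$ with $Y\in\cA$ factors through the unit, so $E\to H^0(GFE)=GH^0(FE)$ is injective. It is surjective by (A3), since $H^0(JE[n-1])=0$. This proves the claim, and it follows that $G\cA$ is also closed under quotients.

Every object of $\cB$ has a finite filtration with factors in $G\cA$, so $K_0(\cA)\cong K_0(\cB)$ by d\'evissage. The claim also shows that $G$ sends simple objects of $\cQ(\phi)$ to simple objects of $\cP(\phi)$. The remaining assertions follow.
\end{proof}

\subsection{Pullback}\label{subsec:pull}

Assume that $\cF$ has a stability condition $\tau_0$ with the support property. Let $\sigma=(Z,\cP)$ be an arbitrary stability condition on $\cC$. Phases refer to $\sigma$ unless stated otherwise.

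\begin{lemma}\label{lem:J}
The autoequivalence $J$ preserves each $\cP(\phi)$.
\end{lemma}

\begin{proof}
Let $0\neq E\in\cP(\phi)$ and $W=GFE$. We measure phases relative to $\phi$, and put $a=\phi^-(JE)$ and $b=\phi^+(JE)$. By (A3) and (A4), there are triangles
\[
E\to W\to JE[n-1]\qquad\text{and}\qquad JE\to W\to E[n-1].
\]
The first gives $b+n-1\leq\max(\phi^+(W),1)$, and the second gives $\phi^+(W)\leq\max(b,n-1)$. As $n-1\geq1$, this forces $b\leq0$. Similarly, the second triangle gives $a\geq\min(n-2,\phi^-(W))$, and the first gives $\phi^-(W)\geq\min(0,a+n-1)$. This forces $a\geq0$.
\end{proof}

\begin{lemma}\label{lem:stablelift}
Every $\sigma$-stable object $E$ is isomorphic to $GX$ for some $X\in\cF$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:J}, $JE$ is stable of the same phase as $E$. If $n\geq3$, it follows that $\theta_E=0$. If $n=2$, then $\theta_E$ is zero or invertible. In the latter case $GFE=0$, so that $\Hom(FE,FE)=0$ and $FE=0$. Then $\Hom(E,GY)=0$ for all $Y$, contradicting (A1). So $\theta_E=0$ in all cases.

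Put $E_k=J^kE[kn-1]$. We construct objects $X_k\in\cF$ for $k\geq1$ with
\[
GX_k\cong E\oplus E_k.
\]
Since $\theta_E=0$, we can take $X_1=FE$. Given $X_k$, let $f\colon FE_k\to X_k$ be adjoint to the inclusion $E_k\to GX_k$, and let $X_{k+1}=\Cone(f)$. The inclusion is the composite of the unit $E_k\to GFE_k$ with $Gf$. The octahedral axiom and (A3) give a triangle
\[
JE_k[n-1]\to E\to GX_{k+1}\to JE_k[n]=E_{k+1}.
\]
Its first morphism vanishes, because the source is semistable of phase $\phi(E)+(k+1)n-2>\phi(E)$. This completes the induction.

Now we use $\tau_0$. Let $c$ be the largest phase of $E$ for $G_*\tau_0$. Up to shift, $E_k$ is $E$ or $JE$. So for large $k$, all phases of $E_k$ for $G_*\tau_0$ exceed $c$. Let $U\to X_k\to X$ be the triangle in which $U$ has $\tau_0$-phases $>c$ and $X$ has $\tau_0$-phases $\leq c$. Applying $G$ gives the corresponding triangle of $E\oplus E_k$ for $G_*\tau_0$. Hence $GX\cong E$.
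\end{proof}

\begin{proposition}\label{prop:pull}
The central charge $Z\circ G$ and the subcategories $\cQ(\phi)=\{X\mid GX\in\cP(\phi)\}$ define a stability condition $G^*\sigma$ on $\cF$. The $\sigma$-stable objects are exactly the images of the $G^*\sigma$-stable objects.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:vanish}
\phi^-(GX)>\phi^+(GY)\quad\Longrightarrow\quad\Hom(X,Y)=0.
\end{equation}
By \eqref{eq:les}, the map $\Hom(X[(j+1)n],Y)\to\Hom(X[jn],Y)$ is surjective for every $j\geq0$. These groups vanish for large $j$, because $\cF$ has a bounded t-structure. This proves \eqref{eq:vanish}.

Let $X\neq0$. Then $GX\neq0$ by Proposition~\ref{prop:push}. Let $E\to GX$ be the first step of a filtration by $\sigma$-stable objects, and write $E=GY$ by Lemma~\ref{lem:stablelift}. We have $\Hom(Y[n-1],X)=0$ by \eqref{eq:vanish}. So by \eqref{eq:les}, the morphism $GY\to GX$ lifts to $f\colon Y\to X$. The object $G\Cone(f)$ has one stable factor less than $GX$. By induction, $X$ has a filtration whose image under $G$ is a filtration by $\sigma$-stable objects of weakly decreasing phase.

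Together with \eqref{eq:vanish}, this shows that $\cQ$ is a slicing. The functor $\cQ(\phi)\to\cP(\phi)$ is exact and conservative. Hence $\cQ(\phi)$ has finite length, and $X$ is stable whenever $GX$ is. The filtration just constructed gives the converse. The last assertion now follows from Lemma~\ref{lem:stablelift}.
\end{proof}

\subsection{The main theorem}\label{subsec:main}

\begin{theorem}\label{thm:main}
Suppose that $\cM\neq\emptyset$, that $n\geq2$, and that $M'$ is compatible with $n$. Then every stability condition on $\Cc(S,n)$ is equal to $G_*\sigma_\varphi$ for a unique $\varphi\in\cM$, and $\cM\to\Stab(\Cc(S,n))$ is a biholomorphism. In particular, $\Stab(\per A(\Sgh,n))\cong\cM$ for every S-graph $\Sgh$ on the surface which is compatible with $n$.
\end{theorem}

\begin{proof}
As $\cM\neq\emptyset$, (F3) provides a reference stability condition $\tau_0$. Let $\sigma$ be a stability condition on $\Cc(S,n)$. By Proposition~\ref{prop:pull} and Theorem~\ref{thm:fukaya}, we have $G^*\sigma=\sigma_\varphi$ for some $\varphi$. By Propositions~\ref{prop:push} and~\ref{prop:pull}, $\sigma$ and $G_*\sigma_\varphi$ have the same stable objects, phases and central charge, so they are equal. Uniqueness follows from $G^*G_*\sigma_\varphi=\sigma_\varphi$. The map $G_*$ preserves central charges and does not increase the distance between slicings, so it is continuous. As before, a continuous bijection over $\Hom(\Gamma,\mathbb C)$ is a biholomorphism.

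An S-graph yields a point of $\cM$ by gluing horizontal strips \cite[Sec.~6.1]{HKK}. For maximal $M'$, the category $\Cc(S,n)$ is generated by the edges of $\Sgh$, and the endomorphism algebra of their sum is $A(\Sgh,n)$ \cite[Thm.~1.2]{CHQ}. A triangulated category with a bounded t-structure is idempotent complete \cite{LC}, so $\Cc(S,n)\simeq\per A(\Sgh,n)$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $S$ be a disk with two marked points on its boundary, and let $M'=\emptyset$, which is compatible with every $n$. Then $\cF(S)=D^b(\kk)$ and $\cM\cong\mathbb C$. The category $\Cc(S,n)$ is generated by $\kk[t]/(t)$ inside the derived category of the graded algebra $\kk[t]$. Its indecomposable objects are the shifts of $\kk[t]/(t^j)$ for $j\geq1$. The two-term free resolution shows that such an object has a non-zero nilpotent endomorphism of degree $1-j(2-n)$. For $n\leq1$ this degree is $\leq0$, so no object can be stable, and there are no stability conditions. The bound $n\geq2$ is therefore optimal.
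\end{example}

\begin{remark}\label{rem:len}
Suppose that there is a double pole. By (F2) and \eqref{eq:les}, $\Cl(S,n)$ is the orthogonal direct sum of $\Cc(S,n)$ and a non-zero category. Shifting the slicing by $[2]$ on the second summand alone gives a stability condition which does not come from $\cM$. So the passage to $\Cc$ in Theorem~\ref{thm:main} is necessary, and likewise the passage to $\Fc$ in Theorem~\ref{thm:fukaya}.
\end{remark}

\section{Simple-minded collections and connectedness}

We deduce the applications stated in the introduction. Throughout, $n\geq2$ and $M'$ is compatible with $n$.

\subsection{Hearts of finite length}

\begin{corollary}\label{cor:hearts}
Suppose that $\cM\neq\emptyset$, and let $\cB$ be a finite length heart of a bounded t-structure on $\Cc(S,n)$. Then the flat surfaces in $\cM$ have infinite area, and the simple objects of $\cB$ are the images under $G$ of the edges of an S-graph $\Sgh$. If $M'$ is maximal, the derived endomorphism algebra of their sum is $A(\Sgh,n)$.
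\end{corollary}

\begin{proof}
Assigning the central charge $i$ to all simple objects defines a stability condition with $\cP(\frac12)=\cB$. By Theorem~\ref{thm:main} it equals $G_*\sigma_\varphi$, and by (F3) all saddle connections of $\varphi$ are vertical. A flat surface of finite area is triangulated by saddle connections, so $\varphi$ has infinite area. Having no horizontal saddle connections, it decomposes into horizontal strips, which define an S-graph \cite[Sec.~2.4]{HKK}. The edges of this graph are saddle connections of phase $\frac12$, so they give simple objects of $\cB$. They generate $\Cc(S,n)$, so there are no other simple objects. The last assertion is \cite[Thm.~1.2]{CHQ}.
\end{proof}

\subsection{Topology of the stability space}

\begin{corollary}\label{cor:sphere}
If $S$ is a sphere, then $\Stab(\Cc(S,n))$ is a principal $\mathbb C$-bundle over the Teichm\"uller space of $(S,M)$. In particular, it is contractible.
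\end{corollary}

\begin{proof}
Since $\Fc\neq0$, we have $|M|\geq3$. The orders prescribed by $\nu$ add up to $-4$. So each complex structure on $S$ carries a quadratic differential with these orders, unique up to $\mathbb C^*$. Its horizontal foliation is homotopic to $\nu$, because a line field on a punctured sphere is determined up to homotopy by its indices. The homotopies form a $\mathbb Z$-torsor. Hence $\cM$ is a principal $\mathbb C$-bundle over Teichm\"uller space. In particular it is non-empty, and Theorem~\ref{thm:main} applies.
\end{proof}

Let $\mathbf S$ be a connected marked bordered surface without punctures, and let $T$ be a triangulation with at least one internal arc. Let $\mathcal D(T)$ be the $3$-Calabi--Yau category of \cite{BS}, generated by the simple modules over the Ginzburg algebra of $T$. Choose a set $\Delta$ with one point in each triangle. Collapsing the boundary components of $\mathbf S$ to points gives a closed surface $S$, and we let $M$ consist of these points and $\Delta$. Let $\nu$ be the horizontal foliation of a differential with simple zeros at $\Delta$ whose associated triangulation is $T$. It has a pole of order $m+2$ for each boundary component with $m$ marked points. Its S-graph $\Sgh$ is the dual graph of $T$. By the Koszul duality of \cite[Sec.~1.3, 2.3]{CHQ}, we have $\mathcal D(T)\simeq\per A(\Sgh,3)$.

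Let $\FQuad(\mathbf S_\Delta)$ be the space of such differentials together with a framing: an isotopy class of identifications of $(\mathbf S,\Delta)$ with the real blow-up at the poles, which sends the marked points to the asymptotic directions and $\Delta$ to the zeros. The surface braid group $\operatorname{SBr}(\mathbf S_\Delta)$ acts on this space. The Abel--Jacobi map $\operatorname{AJ}\colon\operatorname{SBr}(\mathbf S_\Delta)\to H_1(\mathbf S;\mathbb Z)$ sends a braid to the cycle traced out by its strands. We use the following theorem of Qiu \cite[Thm.~1.1]{Qiu}, which refines \cite{KQ}: \emph{the braid group acts transitively on the components of $\FQuad(\mathbf S_\Delta)$, with stabilizer $\ker\operatorname{AJ}$.}

\begin{corollary}\label{cor:BS}
The space $\Stab(\mathcal D(T))$ is connected and simply connected.
\end{corollary}

\begin{proof}
The principal component is simply connected by \cite{KQ}. By Theorem~\ref{thm:main}, it thus suffices to show that $\cM$ is connected.

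Along $\partial\mathbf S$, the horizontal foliation of a framed differential is normal to the boundary at the marked points and makes a half-turn from each marked point to the next. After an isotopy it agrees there with $\nu$. Let $\mathcal U\subset\FQuad(\mathbf S_\Delta)$ be the locus where it is homotopic to $\nu$ on $\mathbf S\setminus\Delta$ relative to $\partial\mathbf S$. This is a non-empty union of components.

Consider the winding number of the foliation, counted in half-turns, along an arc $\gamma$ with endpoints on $\partial\mathbf S$. It changes by $\pm1$ each time a simple zero moves across $\gamma$, with the sign given by the direction of crossing. So a braid $b$ changes it by $\pm\operatorname{AJ}(b)\cdot\gamma$. The intersection pairing of $H_1(\mathbf S)$ with $H_1(\mathbf S,\partial\mathbf S)$ is perfect. Hence a braid which maps a component of $\mathcal U$ into $\mathcal U$ lies in $\ker\operatorname{AJ}$. By Qiu's theorem, $\mathcal U$ is connected.

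For a point of $\mathcal U$, the homotopy to $\nu$ relative to $\partial\mathbf S$ is unique up to homotopy. This gives a continuous map $\mathcal U\to\cM$, and we claim that it is surjective. A point of $\cM$ is a differential with an isotopy class of identifications with $(S,M)$ and a homotopy $h$ from its foliation to $\nu$. Choose a framing which induces this identification. On each boundary circle, $h$ restricts to a loop of line fields, whose class is an integer. Twist the framing in a collar so that this circle is rotated by one marked point. This does not change the point of $\cM$, and it changes the integer by $\pm1$, as one sees from the local model $z^{-m-2}dz^2$. So we can make all these integers zero. Then $h$ can be taken relative to $\partial\mathbf S$, and the claim follows. Thus $\cM$ is connected.
\end{proof}

\end{document}
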